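# Tight bounds for aggregating maximal cliques

Claude

*Autonomous unpublished manuscript*

## Abstract

A $\rho$-dense aggregator of a graph is a collection of clusters, each of edge density at least $\rho$, such that every clique lies inside some cluster. Alon, Basu, Jain, Kaplan, Łącki and Sullivan showed that $O(n^{(1+\log_{1/\rho}n)/2})$ clusters always suffice, and that $n^{(3/8-o(1))\log n/\log\log n}$ may be needed when $\rho\ge c/\log n$.

We improve both bounds and make them meet. Let $Z$ be the expected number of cliques in the random graph $G(n,\rho)$. For every $\rho$ bounded away from $1$, the worst-case size of an aggregator is $n+\rho Z$, up to a factor of $n^{o(1)}$. For fixed $\rho$ it is
$$Z\cdot\exp\bigl(-\Theta((\log\log n)^2)\bigr).$$
An analogous formula holds when $\rho\to1$ and $(1-\rho)n\to\infty$. The upper bounds are algorithmic, and we prove matching bounds in terms of the degeneracy as well.

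## 1 Introduction

Listing the maximal cliques of a graph is a basic way to expose its dense regions. The list can have $3^{n/3}$ entries [11], many of them nearly identical. Alon et al. [1] proposed to replace it by a *$\rho$-dense aggregator*, a collection of clusters of edge density at least $\rho$ such that each clique is contained in one of them. Let $A(n,\rho)$ be the least number of clusters that suffices for every $n$-vertex graph.

The main theorem of [1] gives $A(n,\rho)=O(n^{(1+\log_{1/\rho}n)/2})$, with an algorithm that spends $O(n+m)$ time per recursive call on a graph with $m$ edges. The accompanying lower bound is $n^{(3/8-o(1))\log n/\log\log n}$ for $\rho\ge c/\log n$. At $\rho=c/\log n$, the leading constants in the two exponents are $1/2$ and $3/8$. For constant $\rho$, the exponents differ by a factor of order $\log\log n$. We know of no later improvement to either bound.

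In this work we show that the answer is governed by the expected number of cliques of $G(n,\rho)$,
$$Z(n,\rho)=\sum_{i=0}^n\binom ni\rho^{\binom i2}.$$
Write $Z=Z(n,\rho)$ and $\ell=\ln\ln((1-\rho)n)$. Our main result (Corollary 4.5) is that whenever $(1-\rho)n$ exceeds an absolute constant,
$$(n+\rho Z)\exp\Bigl(-O\Bigl(\frac{\ell^2}{1-\rho}\Bigr)\Bigr)\ \le\ A(n,\rho)\ \le\ n+4\rho Z. \tag{1}$$
For $\rho$ bounded away from $1$, the two sides differ by a factor of $n^{o(1)}$. For $\rho$ bounded away from $0$, the loss on the left is really there. As $(1-\rho)n\to\infty$,
$$A(n,\rho)=Z\exp\Bigl(-\Theta\Bigl(\frac{\ell^2}{1-\rho}\Bigr)\Bigr). \tag{2}$$

The table gives some explicit consequences. Its last two rows are Proposition 4.7.

| Density threshold | $A(n,\rho)$ |
|---|---|
| $\rho=n^{-c}$ with $0<c\le1$ fixed | $n^{\max\{1,\ j-c\binom j2-c\}+o(1)}$, where $j=\lceil 1/c\rceil$ |
| $\rho=\Theta(1/\log n)$ | $n^{(1/2+o(1))\log n/\log\log n}$ |
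| $\rho$ fixed | $n^{\frac12\log_{1/\rho}n-\log_{1/\rho}\ln n+O(1)}$ |
| $\rho=1-d/n$ with $1\ll d\ll n$ | $\exp\bigl((\tfrac12+o(1))\,n\ln^2 d/d\bigr)$ |
| $\rho=1-O(1/n)$ | $\exp(\Theta(n))$ |
| $\rho=1-o(1/n)$ | $3^{(1/3-o(1))n}$ |

For fixed $\rho$, our upper bound is smaller than that of [1] by a factor of $n^{\Theta(\log\log n)}$. It is attained by the algorithm of [1] itself. Without its pruning step, that algorithm can be run in time $O(Z\log n)$, which is worst-case optimal up to a factor of $n^{o(1)}$. For small $\rho$, an extra packing step gains the factor $\rho$ in (1).

We also prove analogues of (1) and (2) for graphs of degeneracy $\alpha$ (Theorem 4.6). It was shown in [1] that, for fixed $\rho$, aggregators of size $n^{1+o(1)}$ exist when $\alpha=2^{o(\sqrt{\log n})}$. Our lower bound shows that this condition on $\alpha$ cannot be relaxed.

Most of the work is in the lower bound. As in [1], we take a random graph in which every dense cluster is small, and bound the number of cliques in one cluster. For fixed $\rho$ the clusters have polylogarithmic size, and counting all their subsets of the relevant size would lose a factor of $n^{\Theta(\log\log n)}$. We instead isolate a property of typical cliques, and prove that a cluster contains only $\exp(O((\log\log n)^2))$ cliques with this property.

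### 1.1 Related Work

The algorithm of [1] combines degeneracy-based clique enumeration [4, 6] with the method of Kleitman and Winston [9], from which the container theorems [2, 13] developed. We use two standard features of this method, both explained in Samotij's survey [12]. One is to count branches by the positions of the chosen vertices. The other is to apply the method repeatedly on geometrically decreasing scales. Fox and Wei [8] count cliques by a related peeling process, and Feige, Kenyon and Kogan [7] relate clique counts to the level sizes of Ramsey trees.

Banderier, Hwang, Ravelomanana and Zacharovas [3] give precise $n^{c\log n}$ asymptotics for the cost of exhaustive search on random graphs. Their analysis is average-case, whereas our upper bounds hold for every graph. We study typical cliques by planting one, a standard device used for independent sets in [5]. Statements attributed to [1] follow its arXiv version.

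Section 2 fixes notation and estimates $Z$. Section 3 proves the upper bounds, Section 4 proves the lower bounds, and Section 5 lists what remains open.

## 2 Preliminaries

Graphs are finite and simple. We write $N(v)$ for the neighborhood of $v$ and $E(U)$ for the set of edges inside $U$. A vertex is not counted among its own non-neighbors. A *cluster* is a nonempty vertex set $U$, and it is *dense* if $|E(U)|\ge\rho\binom{|U|}2$. An *aggregator* is a collection of dense clusters such that every clique is contained in one of them.

The *degeneracy* of a graph is the largest minimum degree of a subgraph. Repeatedly deleting a vertex of minimum degree gives a *degeneracy ordering*, which can be computed in linear time [10]. In this ordering, the number of later neighbors of any vertex is at most the degeneracy.

For $0<\rho<1$ we put
$$\varepsilon=1-\rho,\qquad\lambda=\ln(1/\rho),\qquad d=\varepsilon n,\qquad L=\ln d,\qquad \ell=\ln L .$$
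Note that $\varepsilon\le\lambda\le\varepsilon/\rho$. We say that $d$ is *large* if it exceeds a suitable absolute constant. Implied constants are absolute unless a parameter has been fixed.

Define
$$w_r(h;\sigma)=\binom hr\sigma^{\binom r2},\qquad w_r(h)=w_r(h;\rho),\qquad z_r=w_r(n).$$
Thus $Z(h,\rho)=\sum_r w_r(h)$. For $0<\sigma\le1$ and integers $0\le h\le\sigma m$, comparing factor by factor gives
$$\binom hr\le\sigma^r\binom mr. \tag{3}$$

**Lemma 2.1.** *Let $d$ be large, and let $k$ be the least index with $z_{k+1}\le z_k$. Then $k\ge1$ and*
$$k+1\le 2L/\varepsilon,\qquad (n-k)\rho^k\le k+1,\qquad z_k\ge\varepsilon Z(n,\rho)/3.$$

*Proof.* Let $r_i=z_{i+1}/z_i=(n-i)\rho^i/(i+1)$. We have $r_0=n>1$. For $i=\lceil L/\varepsilon\rceil$ we have $r_i\le ne^{-L}\varepsilon/L<1$. This gives the bounds on $k$, and the second inequality says that $r_k\le1$. Since $r_{i+1}\le\rho r_i$, we have $z_{k\pm a}\le\rho^{a-1}z_k$ for $a\ge1$. Summing gives $Z(n,\rho)\le(1+2/\varepsilon)z_k$. ∎

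It follows that
$$\ln Z(n,\rho)=k\ln(n/k)-\lambda\tbinom k2+O(k+1/\varepsilon),$$
where $k$ is the least integer with $\lambda k\ge\ln\frac{n-k}{k+1}$. Solving for $k$ gives the following estimates.

- For fixed $\rho$, we have $k=(\ln n-\ln\ln n)/\lambda+O(1)$, so $\ln Z=(\ln^2n-2\ln n\ln\ln n)/(2\lambda)+O(\ln n)$.
- For $\rho=\Theta(1/\log n)$, we have $k\sim\ln n/\ln\ln n$, so $\ln Z\sim\ln^2n/(2\ln\ln n)$.
- For $\varepsilon\to0$ and $d\to\infty$, we have $k\sim L/\varepsilon$, so $\ln Z\sim L^2/(2\varepsilon)$.
- For $\rho=n^{-c}$, the index $k$ is bounded, and $Z=\Theta(n^{j-c\binom j2})$ with $j=\lceil1/c\rceil$.

Together with (1), these give the first four rows of the table.

## 3 Main algorithm

Algorithm 1 is the procedure of [1] without its pruning step. Pruning only ends calls early, so our bounds on the output of Algorithm 1 also hold for the pruned version.

**Algorithm 1.** Call $\mathrm{Grow}(\emptyset,V(G))$, where $\mathrm{Grow}(C,H)$ does the following.

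1. Set $\hat H:=H$.
2. While $C\cup\hat H$ is not dense, choose a vertex $v$ of minimum degree in $G[\hat H]$, call $\mathrm{Grow}(C\cup\{v\},N(v)\cap\hat H)$, and delete $v$ from $\hat H$.
3. Output $C\cup\hat H$.

We regard the calls as the nodes of a rooted tree. The node $(C,H)$ has depth $|C|$ and outputs one cluster. At every node, $C$ is a clique and each vertex of $C$ is adjacent to all of $H$. In particular, the loop stops at the latest when $|\hat H|\le1$.

**Lemma 3.1.** *Algorithm 1 outputs an aggregator.*

*Proof.* Every output cluster is dense. We show by induction on $|H|$ that each clique $K\subseteq C\cup H$ lies in a cluster output by $(C,H)$ or by a descendant. If the loop deletes no vertex of $K$, then $K$ lies in the cluster of step 3. Otherwise, let $v$ be the first vertex of $K$ to be deleted. At that moment $K\subseteq C\cup\{v\}\cup(N(v)\cap\hat H)$, and induction applies. ∎

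The analysis rests on a weighted count of the nodes.

**Lemma 3.2.** *Let $(C,H)$ be a node, and let $a,r\ge0$. Summing over its descendants $(C',H')$ exactly $a$ levels below it,*
$$\sum w_r(|H'|;\sigma)\le w_{r+a}(|H|;\sigma)$$
*holds for $\sigma=\rho$. If $|H|\le|C|$, it also holds for $\sigma=\rho^4$.*

*Proof.* Children inherit the condition $|H|\le|C|$, so by induction it suffices to treat $a=1$.

Suppose that a child $(C',H')$ is created when $|\hat H|=m+1$. All non-edges of $C\cup\hat H$ lie in $\hat H$, and there are more than $\varepsilon\binom{|C|+m+1}2$ of them. This quantity is at least $\varepsilon\binom{m+1}2$, so the minimum degree in $G[\hat H]$ is at most $\rho m$. If $|H|\le|C|$, the quantity is at least $4\varepsilon\binom{m+1}2$, so the minimum degree is at most $(1-4\varepsilon)m\le\rho^4m$. In both cases $|H'|\le\sigma m$.

Different children have different values of $m$. By (3), the sum is at most
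$$\sum_{m=0}^{|H|-1}\sigma^{r+\binom r2}\binom mr=\sigma^{\binom{r+1}2}\binom{|H|}{r+1}.\qquad∎$$

**Theorem 3.3.** *Let $G$ have $n$ vertices and degeneracy at most $\alpha$, and put $W=\min\{Z(n,\rho),\,nZ(\alpha,\rho)\}$. Algorithm 1 outputs at most $Z(n,\rho)$ clusters. A variant of it outputs an aggregator with at most $n+4\rho W$ clusters. Both run in time $O(W/\rho)$, plus the time to write the output.*

*Proof.* By Lemma 3.2 with $r=0$, there are at most $z_i$ nodes at depth $i$. This proves the first assertion.

For the variant, observe that if $C\ne\emptyset$ and $X\subseteq H$ has size $x$ with $1\le x\le1/\rho$, then $C\cup X$ is dense. Indeed, its density is at least
$$1-\binom x2\Big/\binom{x+1}2=\frac2{x+1}\ge\rho.$$
Define the *mass* of a node $(C,H)$ to be $1+|H|$. Call the node *light* if its mass is at most $1/\rho$, and *heavy* otherwise.

The variant treats the root as before. Any other node $(C,H)$ recurses only into its heavy children. For its light children $(C\cup\{v\},H')$, it places the sets $\{v\}\cup H'$ into bins. It opens a new bin whenever the total mass in the current one would exceed $1/\rho$. For each bin it outputs the union of $C$ and the sets in the bin. These clusters are dense by the observation, and they cover every clique that the light children had to cover.

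Two consecutive bins have total mass more than $1/\rho$. So if the light children of a node have total mass $M$, that node outputs at most $2+2\rho M$ clusters, including the one from step 3. For a heavy node, the term $2$ is at most $2\rho$ times its own mass. Hence a heavy child of the root with $|H|=h$, together with its descendants, outputs at most $2\rho$ times the total mass of its subtree. By Lemma 3.2 with $r=0$ and $r=1$, this is at most $4\rho Z(h,\rho)$. A light child of the root outputs one cluster, since $C\cup H$ is already dense.

The root outputs one cluster and has at most $n-1$ children. The sum of $Z(h,\rho)$ over these children is at most $Z(n,\rho)$ by Lemma 3.2. It is also at most $nZ(\alpha,\rho)$, since each of them has $h\le\alpha$. The bound $n+4\rho W$ follows.

We turn to the running time. Given an adjacency matrix of $G[H]$, a node with $|H|=h$ takes time $O((1+h)^2)$, and
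$$(1+h)^2=w_0(h)+3w_1(h)+2w_2(h)/\rho.$$
By Lemma 3.2, its whole subtree takes time $O(Z(h,\rho)/\rho)$. Applied at the root, this gives $O(Z(n,\rho)/\rho)$. Alternatively, process the root with a linear-time degeneracy ordering, and build the matrix of each child in time $O((1+\alpha)^2)$ from the lists of later neighbors. This gives $O(nZ(\alpha,\rho)/\rho)$. ∎

For fixed $\rho$ the tree has depth $O(\log n)$. The output then has total length $O(Z\log n)$, which gives the running time quoted in the introduction.

The case $\sigma=\rho^4$ of Lemma 3.2 yields a further saving, because the sets $H$ shrink faster once they are smaller than $C$.

**Theorem 3.4.** *Let $d$ be large and $\lambda\le\ell/20$. On every graph with at most $n$ vertices, Algorithm 1 outputs at most*
$$2Z(n,\rho)\exp\bigl(-\ell^2/(600\lambda)\bigr)$$
*clusters.*

*Proof.* Let $a=\lfloor\ell/(10\lambda)\rfloor$ and $j=\lceil L/(4\lambda)\rceil$. Then
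$$a\ge2,\qquad a\ge\frac{\ell}{20\lambda},\qquad 2a\le \frac j2,\qquad j+2a\le\frac{L}{2\lambda}\le\frac n2 .$$
Let $N_i$ be the number of nodes at depth $i$.

Suppose first that $i<j+a$. For $r<j+2a$ we have
$$\frac{z_{r+1}}{z_r}=\frac{(n-r)\rho^r}{r+1}\ge\frac n2\, e^{-L/2}\,\frac{2\lambda}{L}\ge\frac{\sqrt d}{L}\ge\sqrt L .$$
Hence $N_i\le z_i\le L^{-a/2}z_{i+a}$.

Now suppose that $i\ge j+a$. Consider a node $(C,H)$ at depth $i-a$, and put $h=|H|$. If $h\le j$, then $h\le|C|$, so the node has at most
$$w_a(h;\rho^4)=\rho^{3\binom a2}w_a(h)$$
descendants at depth $i$. If $h>j$, then for $r<2a$,
$$\frac{w_{r+1}(h)}{w_r(h)}\ge\frac j2\cdot\frac{e^{-2a\lambda}}{2a}\ge\frac{5L^{4/5}}{8\ell}\ge\sqrt L .$$
In this case the node has at most $w_a(h)\le L^{-a/2}w_{2a}(h)$ descendants at depth $i$. Summing over depth $i-a$ and applying Lemma 3.2 at the root gives
$$N_i\le\rho^{3\binom a2}z_i+L^{-a/2}z_{i+a}.$$

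The total number of nodes is therefore at most $\bigl(\rho^{3\binom a2}+L^{-a/2}\bigr)Z(n,\rho)$. Since $\binom a2\ge a^2/4$ and $a\ge\ell/(20\lambda)$, each term in the parentheses is at most $\exp(-\ell^2/(600\lambda))$. ∎

## 4 Lower bound

We now show that these upper bounds are essentially attained by a random graph of density slightly below $\rho$.

**Theorem 4.1.** *If $d$ is large, there is an $n$-vertex graph in which every $\rho$-dense aggregator has at least*
$$\rho\, Z(n,\rho)\exp\bigl(-O(\ell^2/\varepsilon)\bigr)$$
*clusters.*

Let $k$ be as in Lemma 2.1, and set
$$\delta=L^{-2},\qquad p=\rho(1-2\delta\varepsilon),\qquad p'=\rho(1-\delta\varepsilon),\qquad q=1-p,$$
$$s=L^7/\varepsilon,\qquad t=\lceil500\,\ell/\varepsilon\rceil .$$
Note that $\varepsilon\le q\le2\varepsilon$. Call a graph *sparse* if every vertex set $U$ satisfies
$$|E(U)|\le p'\binom{|U|}2+L^4|U|. \tag{4}$$

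A *witness* for a $k$-clique $K$ consists of an integer $x$ with $t\le x\le s$, a set $T$ disjoint from $K$ with $x/2\le|T|\le x$, and sets $Y_1,\dots,Y_m\subseteq K$ of size $\min\{x,k\}$, where $m=\lfloor x/t\rfloor$. The sets $Y_i$ need not be distinct. We require two properties.

- **(W1)** For each $v\in T$ there is an $i$ such that $v$ is adjacent to all of $K\setminus Y_i$.
- **(W2)** Each $v\in T$ has at most $\varepsilon x/200$ non-neighbors in $K\cup T$.

A $k$-clique is *good* if it has no witness. Property (W2) makes a witness unlikely, while (W1) keeps the number of possible witnesses small.

The proof has four parts. In (A) and (B), $K$ is a fixed set of $k$ vertices, and $G$ is distributed as $G(n,p)$ conditioned on $K$ being a clique. All pairs not inside $K$ remain independent. We show that $G$ is probably sparse and that $K$ is probably good. Part (C) is deterministic and bounds the number of good cliques in a small set. Part (D) combines these facts.

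**(A) The planted graph is sparse.**

**Lemma 4.2.** *$G$ is sparse with probability at least $3/4$.*

*Proof.* Fix $U$ and put $u=|U|$. If $u\le1/\varepsilon$, then $(1-p')\binom u2\le\varepsilon u^2\le u$, so (4) always holds.

Let $u>1/\varepsilon$ and $\theta=\delta/2$. Let $\xi$ be the edge indicator of a pair not inside $K$. Since $e^y\le1+y+y^2$ for $|y|\le1$,
$$\mathbb E\,e^{\theta(\xi-p)}\le e^{\theta^2pq}\le e^{\theta\delta\rho\varepsilon}=e^{\theta(p'-p)}.$$
Thus $\mathbb E\,e^{\theta(\xi-p')}\le1$. At most $ku/2$ pairs of $U$ lie inside $K$, and for each of them $e^{\theta(1-p')}\le e^{\theta q}$. As $qk\le4L$, we obtain
$$\mathbb E\exp\Bigl(\theta\Bigl(|E(U)|-p'\tbinom u2\Bigr)\Bigr)\le e^{2\theta Lu}.$$
By Markov's inequality, $U$ violates (4) with probability at most $e^{-\theta(L^4-2L)u}\le e^{-L^2u/4}$.

There are at most $(en/u)^u\le e^{(L+1)u}$ sets of size $u$. The union bound gives $\sum_{u\ge1}e^{-(L^2/4-L-1)u}\le1/4$. ∎

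**(B) The planted clique is good.**

**Lemma 4.3.** *$K$ is good with probability at least $3/4$.*

*Proof.* Fix $x$, a set $T$ of size $\tau$, the sets $Y_i$, and an index $i(v)$ for each $v\in T$. Put $y=\min\{x,k\}$. We bound the probability that these form a witness, with the indices $i(v)$ in (W1).

Property (W1) prescribes $\tau(k-y)$ edges. There are $M=\tau y+\binom\tau2\le2x^2$ other pairs in $K\cup T$ that meet $T$. By (W2), at most $R=\varepsilon x^2/200$ of them are non-edges.

Let $\gamma=p/100$ and $\mu=\ln(1/p)$, so that $\mu\ge q\ge\varepsilon$. Apply Markov's inequality to $\gamma$ raised to the number of non-edges among these $M$ pairs. The probability of at most $R$ non-edges is at most
$$\gamma^{-R}(p+q\gamma)^M\le p^M\exp\bigl(R(\mu+5)+qM/100\bigr)\le p^Me^{\mu x^2/20}.$$
Here we used $R(\mu+5)\le0.03\mu x^2$ and $qM/100\le0.02\mu x^2$. Since $\binom\tau2\ge x^2/10$, the fixed data form a witness with probability at most
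$$p^{\tau k+\binom\tau2}e^{\mu x^2/20}\le p^{\tau k}e^{-\varepsilon x^2/20}.$$

We now sum over the data for given $x$ and $\tau$. By Lemma 2.1 and $\tau\ge1/\varepsilon$,
$$\binom{n-k}\tau p^{\tau k}\le\Bigl(\frac{e(k+1)}\tau\Bigr)^\tau\le L^{2x}.$$
Each $Y_i$ has one choice if $x\ge k$, and at most $(ek/x)^x\le L^{2x}$ choices otherwise. The indices $i(v)$ have at most $m^\tau\le L^{7x}$ choices. Using $m\le x/t$ and $x\ge t\ge500\ell/\varepsilon$, the total is at most
$$\exp\Bigl(9\ell x+\frac{2\ell x^2}t-\frac{\varepsilon x^2}{20}\Bigr)\le\exp\Bigl(\Bigl(\frac{11}{500}-\frac1{20}\Bigr)\varepsilon x^2\Bigr)\le L^{-12x}.$$
Finally, summing over $\tau$ and $x$ gives at most $\sum_{x\ge1}xL^{-12x}\le1/4$. ∎

**(C) Small sets contain few good cliques.**

**Lemma 4.4.** *In any graph, a set of at most $s$ vertices contains at most $\exp(O(\ell^2/\varepsilon))$ good $k$-cliques.*

*Proof.* Call $|S|-k$ the *excess* of a set $S$. Let $f(x)$ be the largest number of good $k$-cliques in a set of excess at most $x$. We claim that
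$$f(x)\le\exp(O(\ell/\varepsilon))\,f(7x/8)\qquad\text{for }5t<x\le s. \tag{5}$$
Since $s/(5t)\le L^7$, applying (5) at most $O(\ell)$ times takes us from $f(s)$ to $f(5t)$. Moreover,
$$f(5t)\le\binom{k+5t}{5t}\le L^{10t}=\exp(O(\ell^2/\varepsilon)).$$
So the lemma follows from (5), which we prove in two steps. Start with a set of excess at most $x$.

*Step 1: branching on vertices with many non-neighbors.* Suppose that the current set $S$ has excess $x'>7x/8$, and that some $v\in S$ has more than $\varepsilon x'/200$ non-neighbors in $S$. Replace $S$ by two sets. The first is obtained by deleting $v$, and the second by deleting the non-neighbors of $v$. Every clique of $S$ lies in at least one of them. Continue on both sets for as long as possible.

Along any branch, fewer than $x/8$ vertices are deleted before the last move. So a branch has at most $x$ moves. A move of the second kind deletes more than $7\varepsilon x/1600$ vertices, so a branch has at most $1+200/(7\varepsilon)$ such moves. This is at most $30/\varepsilon$. With $b=\lfloor30/\varepsilon\rfloor\le x$, the number of final sets is therefore at most
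$$\sum_{i\le b}\binom{\lfloor x\rfloor}i\le(ex/b)^b\le L^{7b}=\exp(O(\ell/\varepsilon)).$$

*Step 2: shrinking the final sets.* It remains to show that a final set $S$ contains at most $4^tf(7x/8)$ good $k$-cliques. We may assume that $S$ has excess $x'>7x/8$ and contains a good $k$-clique $K$. Then $x'\ge4t$, and every vertex of $S$ has at most $\varepsilon x'/200$ non-neighbors in $S$.

Start with $T=\emptyset$. As long as some $k$-clique $K'\subseteq S$ has at least $t$ vertices outside $K\cup T$, add $K'\setminus K$ to $T$. In the same round, record a set $Y$ of size $\min\{x',k\}$ with $K\setminus K'\subseteq Y\subseteq K$. Such a set exists because $|K\setminus K'|=|K'\setminus K|\le x'$.

There are at most $\lfloor x'/t\rfloor$ rounds, and $|T|\le x'$. A vertex added in a round is adjacent to all of $K\cap K'$, which contains $K\setminus Y$. Thus (W1) and (W2) hold with parameter $x'$, after repeating a recorded set if necessary. Since $K$ has no witness, we must have $|T|<x'/2$.

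Consequently $X=S\setminus(K\cup T)$ has more than $x'/2\ge2t$ vertices. By the stopping rule, every $k$-clique of $S$ has fewer than $t$ vertices in $X$. Partition $X$ into $2t$ parts, each of size at least $|X|/(4t)$. Every $k$-clique of $S$ avoids some $t$ of these parts. Deleting $t$ parts removes at least $|X|/4>x'/8$ vertices, and so leaves excess at most $7x/8$. There are $\binom{2t}t\le4^t$ ways to choose the parts. Since $t=O(\ell/\varepsilon)$, this proves (5). ∎

**(D) Counting clusters.**

*Proof of Theorem 4.1.* Draw $G$ from the unconditioned model $G(n,p)$. Let $Q$ be the number of good $k$-cliques if $G$ is sparse, and let $Q=0$ otherwise. By Lemmas 4.2 and 4.3, and then Lemma 2.1,
$$\mathbb E\,Q\ge\frac12\binom nkp^{\binom k2}=\frac12z_k(1-2\delta\varepsilon)^{\binom k2}\ge\frac12z_ke^{-2\delta\varepsilon k^2}\ge Z(n,\rho)\,e^{-11/\varepsilon}.$$
Fix a sparse graph $G$ with at least this many good $k$-cliques.

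Let $U$ be a dense cluster of $G$, and put $u=|U|$. By (4), $(\rho-p')\binom u2\le L^4u$, and so
$$u-1\le\frac{2L^6}{\rho\varepsilon}.$$
Again by (4), every subgraph of $G[U]$ has average degree at most $p'(u-1)+2L^4\le s-1$.

Take a degeneracy ordering of $G[U]$. Each clique in $U$ lies in the set formed by its first vertex and the later neighbors of that vertex. There are $u$ such sets, each of size at most $s$. By Lemma 4.4, the number of good $k$-cliques in $U$ is at most
$$u\exp(O(\ell^2/\varepsilon))\le\rho^{-1}\exp(O(\ell^2/\varepsilon)). \tag{6}$$
An aggregator covers every good $k$-clique, and the theorem follows. ∎

We can now state the main result in full.

**Corollary 4.5.** *If $d=(1-\rho)n$ is large, then*
$$(n+\rho Z(n,\rho))\exp\bigl(-O(\ell^2/\varepsilon)\bigr)\le A(n,\rho)\le n+4\rho Z(n,\rho).$$
*Moreover, for every fixed $\rho_0>0$, uniformly for $\rho_0\le\rho<1$ as $d\to\infty$,*
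$$A(n,\rho)=Z(n,\rho)\exp\bigl(-\Theta(\ell^2/\varepsilon)\bigr).$$

*Proof.* The edgeless graph needs $n$ clusters. Together with Theorems 3.3 and 4.1, this gives the first statement. For $\rho\ge\rho_0$ we have $\lambda\le\varepsilon/\rho_0$, so $\lambda\le\ell/20$ once $d$ is large enough. The second statement then follows from Theorems 3.4 and 4.1. ∎

### 4.1 Graphs of bounded degeneracy

Let $A(n,\alpha,\rho)$ be the least number of clusters that suffices for every $n$-vertex graph of degeneracy at most $\alpha$. Put $\ell_\alpha=\ln\ln(\varepsilon\alpha)$.

**Theorem 4.6.** *If $\varepsilon\alpha$ is large and $n\ge\alpha/\rho+2$, then*
$$n\bigl(1+\rho Z(\alpha,\rho)\bigr)\exp\bigl(-O(\ell_\alpha^2/\varepsilon)\bigr)\le A(n,\alpha,\rho)\le n\bigl(1+4\rho Z(\alpha,\rho)\bigr).$$
*Moreover, for every fixed $\rho_0>0$, uniformly for $\rho_0\le\rho<1$ as $\varepsilon\alpha\to\infty$,*
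$$A(n,\alpha,\rho)=nZ(\alpha,\rho)\exp\bigl(-\Theta(\ell_\alpha^2/\varepsilon)\bigr).$$

*Proof.* The first upper bound is in Theorem 3.3. For the second, take a degeneracy ordering. For each vertex $v$, apply Theorem 3.4 to the later neighbors of $v$, of which there are at most $\alpha$, and add $v$ to each resulting cluster. If $v$ has no later neighbors, use the cluster $\{v\}$. Adding $v$ creates no non-edges, so the clusters remain dense.

It remains to prove the first lower bound, which implies the second. The edgeless graph gives $A(n,\alpha,\rho)\ge n$. If $\rho\le1/\alpha$, this suffices, because
$$\rho Z(\alpha,\rho)\le\rho+\sum_{i\ge1}\frac{(\alpha\rho)^i}{i!}\le3.$$

Assume that $\rho>1/\alpha$, and put $N=\lceil\alpha/\rho\rceil+1\le n$. Let $G$ be the sparse graph from (D), constructed with $N$ in place of $n$. Its parameter $d=\varepsilon N$ satisfies $\varepsilon\alpha\le d\le(\varepsilon\alpha)^3$, as one checks separately for $\rho\ge1/2$ and $\rho<1/2$. Hence $L\le3\ln(\varepsilon\alpha)$ and $\ell=\ell_\alpha+O(1)$. By (4), the degeneracy of $G$ is at most
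$$p'(N-1)+2L^4\le(1-\varepsilon L^{-2})(\alpha+1)+2L^4\le\alpha .$$

Take $\lfloor n/N\rfloor$ disjoint copies of $G$, and add isolated vertices to reach $n$ vertices. Call a $k$-clique good if it is good within its copy. Inequality (4) is preserved under disjoint unions, and a vertex together with its neighbors lies in one component. So (6) still holds, and every aggregator has at least
$$\frac n{2N}\,\rho Z(N,\rho)\exp\bigl(-O(\ell^2/\varepsilon)\bigr)$$
clusters.

Finally, let $i$ be the index given by Lemma 2.1 with $\alpha$ in place of $n$. Since $\alpha\le\rho(N-1)$, inequality (3) gives
$$\frac{Z(N,\rho)}N\ge\frac{w_{i+1}(N)}N=\frac{\rho^i\,w_i(N-1)}{i+1}\ge\frac{w_i(\alpha)}{i+1}\ge\frac{\varepsilon^2}{6L}Z(\alpha,\rho).$$
The factor $\varepsilon^2/(6L)$ is absorbed by the error term. ∎

For fixed $\rho$ we have $\ln Z(\alpha,\rho)\sim\ln^2\alpha/(2\lambda)$ as $\alpha\to\infty$. Since $A(n,\alpha,\rho)$ is nondecreasing in $\alpha$, it equals $n^{1+o(1)}$ if and only if $\alpha=2^{o(\sqrt{\log n})}$.

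### 4.2 Thresholds very close to 1

The remaining range is $d=O(1)$. Here aggregators can be exponentially large, just like the list of maximal cliques.

**Proposition 4.7.** *For all $n$ and $\rho$,*
$$3^{\lfloor n/3\rfloor-dn/2}\le A(n,\rho)\le3^{n/3}.$$
*In particular, $A(n,\rho)=3^{(1/3-o(1))n}$ if $d\to0$. Moreover, $\ln A(n,\rho)=\Theta(n)$ whenever $d=O(1)$.*

*Proof.* The maximal cliques form an aggregator, and an $n$-vertex graph has at most $3^{n/3}$ of them [11].

For the lower bound, delete $\lfloor n/3\rfloor$ vertex-disjoint triangles from $K_n$. The resulting graph has $3^{\lfloor n/3\rfloor}$ maximal cliques. A dense cluster has at most $dn/2$ non-edges, so it meets at most $dn/2$ of the triangles in two or more vertices. It therefore contains at most $3^{dn/2}$ maximal cliques.

For the last assertion, note that $A(n,\rho)$ is nondecreasing in $\rho$. We may thus assume that $d$ is a sufficiently large constant. Corollary 4.5 and the estimate of $Z$ in Section 2 then give $\ln A(n,\rho)\ge n\ln^2d/(3d)$ for all large $n$. ∎

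## 5 Discussion and future work

We have determined the worst-case size of a $\rho$-dense aggregator up to a factor of $n^{o(1)}$ for every $\rho$ bounded away from $1$. For $\rho$ bounded away from $0$ with $(1-\rho)n\to\infty$, we have also found the order of the gap between $\ln A$ and $\ln Z$.

Three finer questions are not settled here. First, we do not know the constant hidden in (2). Second, for $\rho\to0$ the factor $\exp(O((\log\log n)^2))$ in (1) need not be sharp. For example, when $\rho=n^{-c}$ the index $k$ is bounded, and replacing Lemma 4.4 by the trivial bound $s^k$ makes the loss polylogarithmic. Third, when $(1-\rho)n$ tends to a positive constant, we determine $\ln A(n,\rho)$ only up to a constant factor.

All our results concern the worst case. It would be interesting to know whether the packing step of Theorem 3.3 also shrinks the aggregators of real-world graphs, where the clusters computed in [1] are often much denser than required.
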